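\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\P}{\operatorname{\mathbf P}}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pdim}{\operatorname{Pdim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\Large\bfseries Beyond Sequential Covers for Log-Loss Regret\\ under an Unknown Design Distribution}
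\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of sequential probability assignment when the covariates are i.i.d.\ from an unknown distribution and the labels are adversarial. For binary labels and $n\ge d$ rounds, the largest minimax regret over classes of pseudo-dimension $d$ is of order
\[
d\log\Big(\frac{\e n}{d}\Big).
\]
This is also the minimax regret of logistic regression with no bound on the parameter or on the covariates. A single logarithm was recently obtained for two-level models built on VC classes. That proof uses sequential covers, which provably require $\log^2 n$ bits for a real-valued class of pseudo-dimension one. We show that the regret does not share this obstruction. With $K\le \e n/d$ labels and $d\ge2$, the worst-case order becomes
\[
d\,\log K\,\log\Big(\frac{\e n}{d}\Big),
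\]
so two logarithms that add up for a known design are multiplied for an unknown one. We also find the order for every larger $K$. The upper bounds come from a sequential version of the random threshold argument for Shtarkov sums due to Chardon, Pathak and Zhivotovskiy.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic task in statistics and information theory is to assign probabilities to a sequence of labels almost as well as the best member of a model chosen in hindsight. We study this task when every label comes with a covariate. Let $\cF$ be a class of maps $f=(f_1,\dots,f_K)$ from a set $\cX$ to the probability simplex $\Delta_K$ on $[K]=\{1,\dots,K\}$. The leading example is logistic regression, in which $K=2$ and
\[
f_1(x)=\sigma(\langle x,\theta\rangle),\qquad \sigma(u)=\frac1{1+\e^{-u}},
\]
with $x$ and $\theta$ ranging over all of $\R^d$. In round $t$, a strategy $\widehat p$ sees the covariates $x_{1:t}=(x_1,\dots,x_t)$ and the labels $y_{1:t-1}$, and announces a distribution for $y_t$. Its regret against the least favorable labels is
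\begin{equation}\label{eq:regret}
R_n(\widehat p;x_{1:n})=\max_{y_{1:n}\in[K]^n}\ \log\frac{\sup_{f\in\cF}\prod_{t=1}^n f_{y_t}(x_t)}{\prod_{t=1}^n\widehat p_t(y_t\mid x_{1:t},y_{1:t-1})}.
\end{equation}

If the design $x_{1:n}$ is known in advance, the smallest possible value of \eqref{eq:regret} is the logarithm of the Shtarkov sum \cite{Shtarkov},
\[
\cS(x_{1:n})=\sum_{y_{1:n}}\sup_{f\in\cF}\prod_{t=1}^n f_{y_t}(x_t).
\]
For logistic regression, Chardon, Pathak and Zhivotovskiy \cite[Theorem~4.1]{CPZ} proved that $\log\cS\le d\log(\e n/d)$ for every design. If instead an adversary reveals the covariates one at a time, the same model suffers linear regret unless its parameter is bounded \cite{FKLMS,QRZ}. Between these cases lies the usual statistical assumption that the covariates are i.i.d.\ from a law $\mu$ about which nothing is known. The corresponding minimax quantity is the \emph{expected worst-case regret} of Wu, Heidari, Grama and Szpankowski \cite{WHGS},
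\[
\cR_n(\cF)=\inf_{\widehat p}\ \sup_{\mu}\ \E_{X_{1:n}\sim\mu^{\otimes n}}R_n(\widehat p;X_{1:n}).
\]
Here the labels, and with them the comparator, may depend on the entire design, including its future.

Bhatt and Kim \cite{BK} raised the question of how large the regret must be when $\mu$ is unknown. They considered the two-level models $x\mapsto a+(b-a)h(x)$, with $h$ in a binary class of VC dimension $d$. Their bound of square root order was improved to $O(d\log^2n)$ in \cite{WHGS}, and very recently to $O(d\log n)$ by Wu and Szpankowski \cite{WS}. Both improvements construct a \emph{stochastic sequential cover}: a finite family of sequential rules that, with high probability, tracks every member of the class along the sample. For general real-valued classes this method gives a polylogarithmic bound \cite{WHGS}, and it meets a real obstruction. Wu and Szpankowski exhibit a sigmoid family of pseudo-dimension one for which every cover of accuracy $1/n$ has log-size $\Omega(\log^2 n)$. They conclude that the passage from $\log^2n$ to $\log n$ for covers is special to binary classes.

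This leaves open the order of the regret itself for real-valued classes. To our knowledge it was undetermined even for logistic regression. We settle this problem. Throughout, $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Binary labels, in simplified form. Let $K=2$ and $n\ge d\ge1$. Then
\[
\sup_{\cF:\ \Pdim(\cF)\le d}\cR_n(\cF)\asymp d\log\Big(\frac{\e n}{d}\Big),
\]
and unconstrained logistic regression in $\R^d$ attains this order. For each such class, one strategy satisfies
\[
R_n(\widehat p;X_{1:n})\lesssim d\log\Big(\frac{\e n}{d}\Big)+\log\Big(\frac1\delta\Big)
\]
with probability at least $1-\delta$, for every $n\ge d$, $\mu$ and $\delta\in(0,1)$. See Corollary~\ref{cor:binary} and Theorem~\ref{thm:softmax}.
\end{minipage}}
\end{center}

Thus, for binary labels, ignorance of the design costs only a constant factor in the worst case. No smoothness of the class is needed, and its probabilities may be arbitrarily close to $0$ and $1$. With more labels the picture changes.

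\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Many labels, in simplified form. Let $n\ge d\ge2$ and $2\le K\le \e n/d$. Then
\[
\sup_{\cF:\ \Pdim(\cF)\le d}\cR_n(\cF)\asymp d\,\log K\,\log\Big(\frac{\e n}{d}\Big),
\]
and the softmax model with $d$ parameters has the same order. See Theorem~\ref{thm:main}, which covers every $K$, and Theorem~\ref{thm:softmax}.
\end{minipage}}
\end{center}

For a known design, the regret is at most of order $d\log K+d\log(\e n/d)$; see Remark~\ref{rem:known}. A squared logarithm is therefore a real feature of the problem when $K$ is a power of $n/d$, although it is absent when $K$ is bounded. Our results are information theoretic. The constants are not optimized, and we make no claim of computational efficiency.

\paragraph{Interpretation: forecasting cells instead of values.}
The fixed design bound of \cite{CPZ} rests on the following idea. A Bernoulli label can be generated by comparing its success probability with a random threshold. Given the thresholds, the model splits into finitely many cells on which the labels are deterministic. The Shtarkov sum is at most the expected number of cells, and this number does not depend on the size of the parameter.

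We use cells in place of a cover. A cover must learn the value $f(x_t)$ to accuracy $1/n$, which can cost $\log n$ each time an unfamiliar covariate arrives. If each covariate carries a bounded number of random thresholds, its arrival multiplies the number of cells by at most a constant. As a result, the cell of $f$ can be forecast at a total cost of order $d\log(\e n/d)$.

The difficulty is to return from cells to labels. If the thresholds generate the labels, as in \cite{CPZ}, then conditioning on adversarial labels destroys their exchangeability. We therefore draw thresholds that are unrelated to the labels, and place them much more densely near zero than uniform thresholds would be. The central step, Theorem~\ref{thm:local}, turns any forecast of such a cell into a forecast of the label that is accurate \emph{in ratio}, for all labels at once.

\subsection{Relation to the existing literature}

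Three lines of work bear on our results.

\paragraph{Shtarkov sums with unbounded parameters.}
Qian, Rakhlin and Zhivotovskiy \cite{QRZ} obtained regret $O(d\log n)$ for unconstrained logistic regression when the set of covariates is given in advance. The threshold argument of \cite{CPZ}, developed there to bound log-likelihood ratios, gives the sharp leading constant. Drmota, Jacquet and Szpankowski \cite{DJS} describe how the fixed design regret depends on the parameter radius for uniformly distributed covariates. All these strategies use future covariates, which are not available here.

\paragraph{Stochastic covariates and adversarial labels.}
This protocol goes back to Lazaric and Munos \cite{LM}. Bhatt, Haghtalab and Shetty \cite{BHS} obtain logarithmic regret for VC classes when a reference measure for the covariates is known. Liu and Roy \cite{LR} study smoothed adversaries with an unknown reference measure. Bilodeau, Foster and Roy \cite{BFR} treat general classes with well-specified labels, up to logarithmic factors. The closest work is \cite{WS}. Two-level models have pseudo-dimension $O(d)$, so our bound contains the order of their regret bound. For those models, however, \cite{WS} gives much better constants, and an efficient algorithm for planar halfspaces.

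\paragraph{Prediction in random order.}
Our forecaster for cells follows the architecture of \cite{WS}: a telescoping potential, a backward exposure of a random permutation as in \cite{WHGS}, and a union bound over the final traces. The permutation argument originates in \cite{HLW}. The potential of \cite{WS} counts Boolean cubes. We need the sharp dependence on the size of a larger alphabet, and we count instead the traces that agree with a random half of the past labels. Conditioning on a random subset of the labels also appears in Haussler's packing argument \cite{Haussler}. We analyze this potential by the classical shifting method \cite{Alon,Frankl,RBR}. Our lower bound builds on the logarithmic mistake bound for thresholds (see \cite{WHGS}), and has the same product form as the lower bound for covers in \cite{WS}.

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:main} states the main theorem, derives its upper bound from two inequalities, and proves the lower bound.
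\item Section~\ref{sec:tools} proves the two inequalities: the local Shtarkov inequality and the bound for forecasting cells.
\item Section~\ref{sec:models} gives the sharp order for logistic and softmax regression, and a consequence for the square loss.
\end{itemize}

\section{Worst-case regret under an unknown design distribution}\label{sec:main}

The \emph{pseudo-dimension} $\Pdim(\cF)$ is the VC dimension of the family of sets
\[
\{(x,y,u)\in\cX\times[K]\times\R:\ f_y(x)\ge u\},\qquad f\in\cF.
\]
For $K=2$ it is the usual pseudo-dimension of $\{f_1:f\in\cF\}$. We also consider the \emph{softmax model} $\cF^{\rm soft}_{d,K}$. Its covariates are tuples $x=(x^1,\dots,x^K)$ of vectors in $\R^d$, and its members are
\[
f_y(x)=\frac{\exp\langle x^y,\theta\rangle}{\sum_{y'=1}^K\exp\langle x^{y'},\theta\rangle},\qquad\theta\in\R^d.
\]
Classes are nonempty. As usual, we assume that suprema and existential statements over $\cF$ define measurable functions and events. This holds for countable classes of measurable maps and for the softmax model. Suprema over $\Delta_K$ are universally measurable, which is enough for our purposes. We abbreviate
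\[
\Lambda=\log\Big(\frac{\e n}{d}\Big).
\]

\begin{theorem}[Worst-case minimax regret]\label{thm:main}
For all $n\ge d\ge2$ and $K\ge2$,
\begin{equation}\label{eq:main}
\sup_{\cF:\ \Pdim(\cF)\le d}\cR_n(\cF)\ \asymp\ \log K\cdot\min\bigg\{n,\ \frac{d\,(\Lambda+\log K)}{\log\big(\e+\Lambda^{-1}\log K\big)}\bigg\},
\end{equation}
where the supremum also runs over the covariate space. In particular, the order is $d\Lambda\log K$ whenever $K\le\e n/d$.
\end{theorem}

\noindent The theorem is assembled in Section~\ref{sec:proof-main} from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\subsection{Reformulation via random cells and the upper bound}\label{sec:upper}

The upper bound holds in the form of an exponential moment, and needs only exchangeability.

\begin{proposition}[Exponential moment of the regret]\label{prop:upper}
Let $d\ge1$ and $K\ge2$. Suppose that $\Pdim(\cF)\le d$ or that $\cF=\cF^{\rm soft}_{d,K}$. There is a strategy $\widehat p$, depending only on $\cF$, such that for every $n\ge d$, every exchangeable sequence $X_{1:n}$ and every $\gamma\ge1$,
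\begin{equation}\label{eq:upper}
\log\E\exp\Big(\frac{\gamma\,R_n(\widehat p;X_{1:n})}{32\log K}\Big)\le 50\,\e^\gamma d\Lambda+10\,d\log K.
\end{equation}
\end{proposition}

For $K=2$ and $\gamma=1$, the inequalities of Jensen and Markov give the following.

\begin{corollary}[Binary labels]\label{cor:binary}
Let $K=2$, $n\ge d\ge1$ and $\Pdim(\cF)\le d$. Then $\cR_n(\cF)\lesssim d\Lambda$. Moreover, for exchangeable covariates and $\delta\in(0,1)$, the strategy above satisfies $R_n(\widehat p;X_{1:n})\lesssim d\Lambda+\log(1/\delta)$ with probability at least $1-\delta$.
\end{corollary}

The construction uses four constants, which depend only on $K$:
\begin{equation}\label{eq:constants}
L=K^2,\qquad \lambda=\frac1{8\log K},\qquad \beta=\frac\lambda4,\qquad M=\Big\lceil\frac{2K}{\beta}\Big\rceil.
\end{equation}
Note that $\lambda\le1$ and $M\le K^7$. We first cut the simplex by random thresholds that are equally spaced on the scale $p_y^\beta$.

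\begin{lemma}[Random cells]\label{lem:cells}
Let $\cF$ be as in Proposition~\ref{prop:upper}. There are maps $\kappa_\xi$, $\xi\in(0,1)$, from $\Delta_K$ to a common finite set, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\xi$ is uniform on $(0,1)$, then for all $p,p'\in\Delta_K$,
\begin{equation}\label{eq:separation}
\P\big(\kappa_\xi(p)\ne\kappa_\xi(p')\big)\ge\min\Big\{1,\ M\max_{y\in[K]}\big|p_y^\beta-(p'_y)^\beta\big|\Big\}.
\end{equation}
\item For $m\ge d$ and any $(x_t,\xi_t)_{t\le m}$, the vector $(\kappa_{\xi_t}(f(x_t)))_{t\le m}$ takes at most $(\e K^{10}m/d)^d$ values as $f$ ranges over $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Pdim(\cF)\le d$, and put
\[
\kappa_\xi(p)=\big(\1\{Mp_y^\beta\ge j-\xi\}\big)_{y\in[K],\,j\in[M]}.
\]
A subinterval of $[0,M]$ of length $a$ contains one of the points $j-\xi$ with probability $\min\{1,a\}$. This proves (i). The vector in (ii) records at most $KMm\le K^{10}m$ comparisons of the form $f_y(x_t)\ge u$. By Sauer's lemma \cite{Sauer}, a family of VC dimension at most $d$ has at most $(\e N/d)^d$ traces on $N$ or fewer points, for any $N\ge d$. This proves (ii).

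For the softmax model, let $M'=(K+1)M$ and put
\[
\kappa_\xi(p)=\big(\1\{M'p_y^\beta\ge(j-\xi)p_{y'}^\beta\}\big)_{y\ne y',\,j\in[M']}.
\]
At $p=f(x)$, each of these at most $K^3M\le K^{10}$ indicators compares $\langle x^y-x^{y'},\theta\rangle$ with a threshold. Linear functions on $\R^d$ have pseudo-dimension $d$, so (ii) follows as before.

To prove (i), set $r_y=p_y/\max_{y'}p_{y'}$ and $S=\sum_yr_y\ge1$, so that $p=r/S$. Define $r'$ and $S'$ from $p'$ in the same way, and let $\varepsilon=\max_y|r_y^\beta-(r'_y)^\beta|$. The vector $\kappa_\xi(p)$ determines every indicator $\1\{M'r_y^\beta\ge j-\xi\}$. Hence the probability in \eqref{eq:separation} is at least $\min\{1,M'\varepsilon\}$. Since $|r_y-r'_y|\le\varepsilon/\beta$, we have $|S^{-\beta}-(S')^{-\beta}|\le\beta|S-S'|\le K\varepsilon$. Therefore $|p_y^\beta-(p'_y)^\beta|\le(K+1)\varepsilon$ for all $y$, which gives \eqref{eq:separation}.
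\end{proof}

When $K$ is large, a single covariate can create far more than a power of $K$ cells. We prevent this by hashing. Let $\eta$ be a uniformly random map from the finite set of Lemma~\ref{lem:cells} to $[L]$, independent of $\xi$. Write
\[
\omega=(\xi,\eta),\qquad \phi_\omega=\eta\circ\kappa_\xi,\qquad h_f(x,\omega)=\phi_\omega(f(x)).
\]
This replaces $\cF$ by the class $\cH=\{h_f:f\in\cF\}$ of $[L]$-valued functions of $z=(x,\omega)$.

The proof of Proposition~\ref{prop:upper} rests on two inequalities, both proved in Section~\ref{sec:tools}. The first says that the values of such a class are cheap to forecast. For a class $\cH$ of maps $\cZ\to[L]$, let $\Pi(m)$ be the largest number of its traces on $m$ points. For a forecaster $\pi_t(\cdot\mid z_{1:t},b_{1:t-1})\in\Delta_L$, write
\[
\cL_n(h)=-\sum_{t=1}^n\log\pi_t\big(h(z_t)\mid z_{1:t},h(z_1),\dots,h(z_{t-1})\big).
\]

\begin{proposition}[Forecasting cells]\label{prop:forecast}
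Let $\cH$ be a class of maps $\cZ\to[L]$, where $L\ge2$. Let $D\ge0$ be such that $\log\Pi(m)\le D$ whenever $\Pi(m)\ge2^m$. There is a forecaster, depending only on $\cH$, such that for every $n$, every exchangeable sequence $Z_{1:n}$ and every $\gamma>0$,
\[
\log\E\max_{h\in\cH}\exp\Big(\frac{\gamma\,\cL_n(h)}{2\log L}\Big)\le\log\Pi(n)+(\e^\gamma-1)\sum_{t=1}^n\min\Big\{1,\frac{4D}{t\log L}\Big\}.
\]
Moreover, the $t$-th term of $\cL_n(h)$ is at most $t\log L$ for every $h\in\cH$.
\end{proposition}

The second inequality bounds the Shtarkov sum of a single round. The supremum runs over the whole simplex, but each point is discounted according to how poorly its cell is forecast.

\begin{theorem}[Local Shtarkov inequality]\label{thm:local}
Let $\omega\mapsto\pi_\omega\in\Delta_L$ be any measurable map. For $p\in\Delta_K$, define
\[
\ell_\omega(p)=-\log\pi_\omega(\phi_\omega(p)),\qquad \psi(p)=\frac1\lambda\log\E_\omega\e^{\lambda\ell_\omega(p)}\in[0,\infty].
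\]
Then
\[
\sum_{y=1}^K\ \sup_{p\in\Delta_K}\ p_y\,\e^{-7\psi(p)}\le1.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\omega_1,\omega_2,\dots$ be independent copies of $\omega$, independent of the covariates, and put $z_t=(x_t,\omega_t)$. Let $\pi$ be the forecaster of Proposition~\ref{prop:forecast} for $\cH=\{h_f:f\in\cF\}$.

\paragraph{The strategy.}
Given $x_{1:t}$, $\omega_{1:t-1}$ and $b_{1:t-1}\in[L]^{t-1}$, apply Theorem~\ref{thm:local} to the map $\omega_t\mapsto\pi_t(\cdot\mid z_{1:t},b_{1:t-1})$, and call the resulting function $\psi_t$. Spreading any unused mass evenly, we obtain $q_t\in\Delta_K$ such that
\begin{equation}\label{eq:domination}
q_t(y)\ge p_y\,\e^{-7\psi_t(p)}\qquad\text{for all }p\in\Delta_K,\ y\in[K].
\end{equation}
Both $\psi_t$ and $q_t$ depend only on $(x_{1:t},\omega_{1:t-1},b_{1:t-1})$. Define
\[
Q_t(y_{1:t})=\E_{\omega_{1:t}}\sum_{b_{1:t}\in[L]^t}\ \prod_{i=1}^t\pi_i(b_i\mid z_{1:i},b_{1:i-1})\,q_i(y_i),\qquad Q_0=1.
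\]
The function $Q_t$ involves only the covariates $x_{1:t}$. Summing over $y_t$ and $b_t$ gives $\sum_{y_t}Q_t=Q_{t-1}$. Hence $\widehat p_t=Q_t/Q_{t-1}$ is a strategy, and it assigns probability $Q_n(y_{1:n})$ to $y_{1:n}$. (If $Q_{t-1}=0$, let $\widehat p_t$ be uniform.)

\paragraph{A bound for every design.}
Fix $x_{1:n}$ and $f\in\cF$. In the sum defining $Q_n$, keep only the term with $b_t=h_f(z_t)$ for all $t$. Along this sequence, put $\cL=\cL_n(h_f)$ and $\Psi=\sum_{t\le n}\psi_t(f(x_t))$. Both are bounded functions of $\omega_{1:n}$, and neither depends on the labels. By \eqref{eq:domination},
\begin{equation}\label{eq:mixture}
Q_n(y_{1:n})\ge\E_\omega\big[\e^{-\cL-7\Psi}\big]\prod_{t=1}^nf_{y_t}(x_t)\qquad\text{for all }y_{1:n}.
\end{equation}
If $\ell_t$ denotes the $t$-th term of $\cL$, then $\e^{\lambda\psi_t(f(x_t))}=\E[\e^{\lambda\ell_t}\mid\omega_{1:t-1}]$ by definition. It follows that $\E_\omega\e^{\lambda(\cL-\Psi)}=1$. With $u_0=8\lambda/(7-\lambda)$, H\"older's inequality gives
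\[
1=\E_\omega\Big[\big(\e^{-\cL-7\Psi}\big)^{\lambda/7}\e^{8\lambda\cL/7}\Big]\le\big(\E_\omega\e^{-\cL-7\Psi}\big)^{\lambda/7}\big(\E_\omega\e^{u_0\cL}\big)^{1-\lambda/7}.
\]
Let $u=\gamma/(2\log L)=2\lambda\gamma$, so that $u\ge u_0$. Since $v\mapsto v^{-1}\log\E_\omega\e^{v\cL}$ is nondecreasing,
\begin{equation}\label{eq:Gamma}
-\log\E_\omega\e^{-\cL-7\Psi}\le\frac8{u_0}\log\E_\omega\e^{u_0\cL}\le\frac8u\log\E_\omega\max_{h\in\cH}\e^{u\cL_n(h)}=:\Gamma_\gamma(x_{1:n}).
\end{equation}
The right-hand side does not depend on $f$. By \eqref{eq:mixture}, $R_n(\widehat p;x_{1:n})\le\Gamma_\gamma(x_{1:n})$.

\paragraph{Averaging over the design.}
Hashing cannot increase the number of traces. Thus Lemma~\ref{lem:cells} gives $\Pi(m)\le(\e K^{10}m/d)^d$ for $m\ge d$. We claim that $D=25d\log K$ is admissible in Proposition~\ref{prop:forecast}. If $m<d$, then $\log\Pi(m)\le d\log L\le D$. If $m\ge d$ and $\Pi(m)\ge2^m$, put $v=d^{-1}\log\Pi(m)$. Then $m/d\le v/\log2$, so
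\[
v\le1+10\log K+\log\frac v{\log2}\le1+10\log K+\frac v{\e\log2}.
\]
This yields $v\le25\log K$, as claimed.

Now $4D/\log L=50d$, and $\sum_{t\le n}\min\{1,50d/t\}\le50\sum_{t\le n}\min\{1,d/t\}\le50d\Lambda$. The pairs $(X_t,\omega_t)$ are exchangeable and $u/8=\gamma/(32\log K)$. Proposition~\ref{prop:forecast} therefore gives
\begin{equation}\label{eq:Gamma-moment}
\log\E\exp\Big(\frac{\gamma\,\Gamma_\gamma(X_{1:n})}{32\log K}\Big)\le d\Lambda+10d\log K+50(\e^\gamma-1)d\Lambda,
\end{equation}
which implies \eqref{eq:upper}.
\end{proof}

\subsection{Lower bounds and prefix classes}\label{sec:lower}

The hard instances hide a long random string in the design distribution. A covariate shows a prefix of the string, and its label is the next letter. Whenever a prefix is longer than all earlier ones, its label is unpredictable. For large $K$ we run several strings in parallel and let the comparator select the worst one in hindsight.

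Fix integers $k,r\ge1$ and $s\ge2$ with $k\le n$ and $rs\le K$. Put $N=rn^2$, and regard $[r]\times[s]$ as a subset of $[K]$. For a string $\zeta\in[s]^N$ and a word $w$ over $[s]$ of length $|w|<N$, define
\[
\nu(\zeta,w)=\begin{cases}\zeta_{|w|+1},&\text{if $w$ is a prefix of $\zeta$},\\ 1,&\text{otherwise}.\end{cases}
\]
A covariate is a tuple $x=(i,w_1,\dots,w_r)$, consisting of a \emph{block} $i\in[k]$ and $r$ such words. A member of the \emph{prefix class} $\cF_{k,r,s}$ chooses, for every block $i$, a \emph{tag} $a_i\in[r]$ and a string $\zeta^i\in[s]^N$. At the covariate $x$ it puts all its mass on the label
\[
\big(a_i,\ \nu(\zeta^i,w_{a_i})\big).
\]

An entry of a sequence is a \emph{record} if it strictly exceeds all earlier entries. Let $V_1,V_2,\dots$ be independent, each distributed as the number of records in a uniformly random permutation of $[m]$.

\begin{proposition}[Lower bound for prefix classes]\label{prop:lower}
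We have $\Pdim(\cF_{k,r,s})\le2k$ and, with $m=\lfloor n/k\rfloor$,
\[
\cR_n(\cF_{k,r,s})\ge\frac{k\log s}4\,\E\max_{a\le r}V_a.
\]
\end{proposition}

\begin{lemma}[Maximum of record counts]\label{lem:records}
Let $m,r\ge1$ and $\Lambda_m=\log(\e m)$. Then $\E V_1\ge\Lambda_m/2$, and
\[
\E\max_{a\le r}V_a\gtrsim\min\bigg\{m,\ \frac{\Lambda_m+\log r}{\log(\e+\Lambda_m^{-1}\log r)}\bigg\}.
\]
\end{lemma}

Both statements are proved in Section~\ref{sec:proofs}.

\begin{remark}[Comparison with a known design]\label{rem:known}
Let $\Pdim(\cF)\le d\le n$ and $G=\lceil Kn/d\rceil$. Replace each $f_y(x_t)$ by the larger number $(\lfloor Gf_y(x_t)\rfloor+1)/G$. By Sauer's lemma, at most $(\e KnG/d)^d$ arrays arise. Each defines a product measure of mass at most $(1+K/G)^n\le\e^d$. Hence $\log\cS(x_{1:n})\lesssim d\Lambda+d\log K$ for every design. For $K=\lfloor\e n/d\rfloor$ this is of order $d\Lambda$, whereas Theorem~\ref{thm:main} gives $d\Lambda^2$.
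\end{remark}

\subsection{Proofs}\label{sec:proofs}

\subsubsection{Proof of Proposition~\ref{prop:lower}}\label{sec:proof-lower}

\paragraph{The dimension.}
The class is deterministic, so its pseudo-dimension is the VC dimension of the graphs $\{(x,y):f_y(x)=1\}$. It suffices to show that no three pairs $(x,y)$ from one block are shattered. Suppose that three are. Some member fits all of them, so their labels carry the same tag $a$. Members with another tag fit none of them. Hence the members with tag $a$ must realize at least seven patterns.

Write $[w]$ for the set of strings with prefix $w$. The strings that fit a given pair form either a set $[wj]$ with $j\ge2$, or the complement of $\bigcup_{j\ge2}[wj]$. Any two sets of the form $[wj]$ or $\bigcup_{j\ge2}[wj]$ are nested or disjoint. Three such sets cut $[s]^N$ into at most four parts, because the part containing a string is determined by the smallest set that contains it, if there is one. This is a contradiction.

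\paragraph{The design and the labels.}
Draw independent uniform strings $\zeta^{i,a}\in[s]^N$ for $i\in[k]$ and $a\in[r]$. They define a design distribution as follows. Choose a uniform block $i$ and independent uniform depths $J_1,\dots,J_r\in\{0,\dots,N-1\}$, and let $w_a$ be the prefix of $\zeta^{i,a}$ of length $J_a$. It is enough to bound from below the expected regret of an arbitrary strategy, averaged over the strings.

Call a round an \emph{$a$-record} if its depth $J_a$ is a record among the rounds of the same block. For each block $i$, let $a_i$ be the first tag with the largest number of records in that block. These tags depend only on the blocks and depths, so they are independent of the strings. Label the sample by the member $(a_i,\zeta^{i,a_i})_{i\le k}$. This member has zero loss, so the regret is at least the total loss of the strategy.

\paragraph{The loss.}
Condition on all blocks and depths. Consider an $a_i$-record in block $i$, with depth $J$. Everything the strategy has seen, including the current covariate, is determined by the first $J$ letters of $\zeta^{i,a_i}$ and by the other strings. The current label is therefore conditionally uniform on $s$ values, and the expected loss in this round is at least $\log s$. In all other rounds the loss is nonnegative.

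With probability at least $1-r\binom n2/N\ge1/2$, no tag has the same depth in two rounds. On this event the depths of the $r$ tags are in independent uniformly random orders. Independently, a given block receives at least $m=\lfloor n/k\rfloor$ rounds with probability at least $1/2$, because a binomial median is at least the integer part of the mean \cite{KB}. Counting only the first $m$ rounds of each block shows that each block contributes at least $\frac14\log s\cdot\E\max_aV_a$. \qed

\subsubsection{Proof of Lemma~\ref{lem:records}}

By R\'enyi's theorem \cite{Renyi}, the events that position $j$ is a record are independent and have probabilities $1/j$. For real $x\ge1$,
\begin{equation}\label{eq:harmonic}
\sum_{1\le j\le x}\frac1j\ge\max\{1,\log x\}\ge\frac12\log(\e x).
\end{equation}
This gives $\E V_1\ge\Lambda_m/2$. We next show that, for integers $v$ with $\Lambda_m\le v\le m$,
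\begin{equation}\label{eq:record-tail}
\P(V_1\ge v)\ge\Big(\frac{\Lambda_m}{4v}\Big)^{2v}.
\end{equation}
Put $u=\log(\e m/v)\in[1,v]$ and split $[m]$ into residue classes modulo $v$. Each class meets $((j-1)v,jv]$ for every integer $1\le j\le m/v$. By \eqref{eq:harmonic}, the reciprocals of its elements sum to at least $u/(2v)$. The class thus contains a record with probability at least $1-\e^{-u/(2v)}\ge u/(4v)$. By independence, $\P(V_1\ge v)\ge(u/(4v))^v$. Furthermore,
\[
\Lambda_m=u+\log u+\log\frac vu\le u\Big(2+\log\frac vu\Big)\le2\sqrt{uv}.
\]
Hence $u/(4v)\ge(\Lambda_m/(4v))^2$, which proves \eqref{eq:record-tail}.

Let $v_*$ be the minimum in the statement. If $v_*\le16\Lambda_m$, the bound on $\E V_1$ suffices. Otherwise $x=\Lambda_m^{-1}\log r$ is at least $15$, and $v_*\le2\log r/\log x$. The integer $v=\lfloor v_*/8\rfloor$ then satisfies
\[
\Lambda_m\le\frac{v_*}{16}\le v\le\min\Big\{m,\frac{\log r}{4\log x}\Big\}.
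\]
In particular $4v/\Lambda_m\le x$, so \eqref{eq:record-tail} gives $\P(V_1\ge v)\ge x^{-2v}\ge1/r$. Therefore $\max_{a\le r}V_a\ge v_*/16$ with probability at least $1-1/\e$. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

The uniform forecast has regret at most $n\log K$. Next, apply Proposition~\ref{prop:upper} with $\gamma=\log(\e+\Lambda^{-1}\log K)$. By Jensen's inequality,
\[
\cR_n(\cF)\le\frac{32\log K}\gamma\,\big(50\,\e\,d\Lambda+60\,d\log K\big).
\]
These two estimates give the upper bound in \eqref{eq:main}.

For the lower bound, take $k=\lfloor d/2\rfloor$, $r=\lfloor\sqrt K\rfloor$ and $s=\max\{2,r\}$. Then $rs\le K$ and $\Pdim(\cF_{k,r,s})\le d$. We have $k\ge d/3$ and $m=\lfloor n/k\rfloor\ge n/d$, so that $\Lambda_m\ge\Lambda\ge1$. Also $\log s\gtrsim\log K$ and $\log r\le\log K\lesssim1+\log r$. Consequently,
\[
\Lambda_m+\log r\gtrsim\Lambda+\log K,\qquad\log(\e+\Lambda_m^{-1}\log r)\le\log(\e+\Lambda^{-1}\log K).
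\]
Proposition~\ref{prop:lower} and Lemma~\ref{lem:records} now give the lower bound in \eqref{eq:main}. The last assertion follows because $d\Lambda\le n$, and $\log K\le\Lambda$ when $K\le\e n/d$. \qed

\section{The two inequalities behind the upper bound}\label{sec:tools}

\subsection{The local Shtarkov inequality}

Take two points of the simplex. Whenever they fall in different cells, the forecast must divide its mass between them, so one of them is discounted. We have to show that this discount pays for the difference between the points.

The delicate case is a label that has a tiny probability $a$ under one point and a much smaller probability under the other. Uniform thresholds would separate the points with probability of order $a$. Ours do so with probability at least of order $a^\beta$, which is large enough to be detected by the exponential moment defining $\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
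Choose arbitrary points $p^1,\dots,p^K\in\Delta_K$, and put $a_y=p^y_y$ and $\psi_y=\psi(p^y)$. We must show that $\sum_ya_y\e^{-7\psi_y}\le1$. Let $p^0$ be one of these $K$ points with the smallest value of $\psi$. Call this value $\psi_0$, and put $c_y=p^0_y$. We may assume that $\psi_0<\infty$. It suffices to prove that
\begin{equation}\label{eq:local-goal}
\sum_{y=1}^K\big(a_y\e^{-2\psi_y}-c_y\big)\le5\psi_0.
\end{equation}
Indeed, since $\sum_yc_y=1$, this gives $\sum_ya_y\e^{-7\psi_y}\le\e^{-5\psi_0}(1+5\psi_0)\le1$.

Only labels with $a_y>c_y$ and $\psi_y<\infty$ can contribute a positive term to \eqref{eq:local-goal}. Call such a label \emph{far} if $M(a_y^\beta-c_y^\beta)\ge1$, and \emph{near} otherwise. We drop the subscript $\omega$, and use repeatedly that $\ell\ge0$ and $\E\ell(p)\le\psi(p)$.

\paragraph{The far labels.}
Let $E$ be the event that $\eta$ is injective on the set $\{\kappa_\xi(p^1),\dots,\kappa_\xi(p^K)\}$. Then $\P(E)\ge1-\binom K2/L\ge1/2$. By \eqref{eq:separation}, the following holds almost surely on $E$. If two of our points $p,p'$ satisfy $\phi(p)=\phi(p')$, then for every $y$,
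\[
|p_y^\beta-(p'_y)^\beta|<\frac1M,\qquad\text{and hence}\qquad|p_y-p'_y|\le\frac1{M\beta}\le\frac1{2K}.
\]
In particular, $\phi(p^y)\ne\phi(p^0)$ for every far $y$.

Group the far labels according to the value of $\phi(p^y)$. If $y'$ belongs to a group, the sum of $a_y$ over that group is at most $\sum_yp^{y'}_y+1/2\le2$. Since $\pi$ has total mass one, almost surely on $E$,
\[
\sum_{y\text{ far}}a_y\e^{-\ell(p^y)}\le2\big(1-\e^{-\ell(p^0)}\big)\le2\ell(p^0).
\]
Take the conditional expectation given $E$. Using Jensen's inequality on the left, and $\E[\ell(p)\mid E]\le2\psi(p)$ on both sides, we obtain
\begin{equation}\label{eq:far}
\sum_{y\text{ far}}a_y\e^{-2\psi_y}\le4\psi_0.
\end{equation}

\paragraph{The near labels.}
Fix a near label $y$, and write $a=a_y$, $c=c_y$ and $\rho=(a-c)/a\in(0,1]$. We claim that
\begin{equation}\label{eq:near}
a\,\e^{-2\psi_y}-c\le\frac{\psi_0}K.
\end{equation}
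This is clear if $\rho a\le\psi_0/K$, so assume that $\psi_0<K\rho a$. Let $G$ be the event $\{\phi(p^y)\ne\phi(p^0)\}$. Two distinct cells have distinct hashes with probability $1-1/L\ge1/2$. By \eqref{eq:separation}, the concavity of $u\mapsto u^\beta$, and \eqref{eq:constants},
\begin{equation}\label{eq:G}
\P(G)\ge\frac M2(a^\beta-c^\beta)\ge\frac{M\beta}2\,\rho a^\beta\ge K\rho a^\beta.
\end{equation}
Let $w=\E[\e^{-\ell(p^y)}\mid G]$. It lies in $(0,1]$ because $\psi_y<\infty$. On $G$ we have $\ell(p^0)\ge1-\e^{-\ell(p^0)}\ge\e^{-\ell(p^y)}$. Therefore
\begin{equation}\label{eq:psi0}
\psi_0\ge\P(G)\,w\ge K\rho a^\beta w.
\end{equation}
Together with $\psi_0<K\rho a$, this gives $w\le a^{1-\beta}\le a^{1/2}$. Hence $a^\beta\ge w^{2\beta}=w^{\lambda/2}$, and \eqref{eq:G} yields $\P(G)\ge\rho w^{\lambda/2}$. Now
\[
\e^{\lambda\psi_y}\ge1+\P(G)\,(w^{-\lambda}-1)\ge1-\rho+\rho w^{-\lambda/2}\ge(1-\rho+\rho w)^{-\lambda/2}.
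\]
The first step uses Jensen's inequality on $G$ and $\ell\ge0$ outside $G$. The second uses the lower bound on $\P(G)$ and $w\le1$. The third uses the convexity of $u\mapsto u^{-\lambda/2}$. It follows that
\[
a\,\e^{-2\psi_y}\le a(1-\rho+\rho w)=c+\rho aw\le c+\frac{\psi_0}K,
\]
by \eqref{eq:psi0} and $a\le a^\beta$. This proves \eqref{eq:near}.

There are at most $K$ near labels, so \eqref{eq:far} and \eqref{eq:near} add up to \eqref{eq:local-goal}.
\end{proof}

\subsection{Forecasting cells in random order}

We begin with a combinatorial estimate on the number of traces lost when a coordinate is deleted. For a finite set $A$, a set $H\subset[L]^A$ and $S\subset A$, let $H_S$ be the projection of $H$ on the coordinates in $S$. We write $A-i$ for $A\setminus\{i\}$.

\begin{lemma}[Deleting one coordinate]\label{lem:deletion}
Let $H\subset[L]^A$ be nonempty. Suppose that $\log|H_S|\le D$ for every $S\subset A$ with $|H_S|\ge2^{|S|}$. Then
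\[
\sum_{i\in A}\log\frac{|H|}{|H_{A-i}|}\le2D.
\]
\end{lemma}

The hypothesis passes to projections and to nonempty subsets of $H$. The lemma is proved in Section~\ref{sec:remaining}.

\begin{proof}[Proof of Proposition~\ref{prop:forecast}]
Suppose that $b_{1:t-1}$ is a trace of $\cH$ on $z_{1:t-1}$; otherwise let $\pi_t$ be uniform. Choose a uniformly random subset $B\subset[t-1]$. Then choose $v$ uniformly among the traces of $\cH$ on $z_{1:t}$ that agree with $b$ on $B$. Let $\pi_t(\cdot\mid z_{1:t},b_{1:t-1})$ be the law of $v_t$. The trace of the true function is always among the at most $L^t$ candidates, which proves the last assertion.

\paragraph{The potential.}
Fix points $z_{1:n}$, let $H\subset[L]^n$ be the set of traces on them, and fix $b\in H$. For $B\subset A\subset[n]$, define
\[
W(B,A)=|\{v\in H_A:v_B=b_B\}|\ge1,\qquad\Phi(A)=\E_{B\subset A}\log W(B,A),
\]
where $\E_{B\subset A}$ averages over all subsets of $A$. Thus $\Phi\ge0$ and $\Phi(\varnothing)=0$. For $i\in A$, put
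\[
g(A,i)=\E_{B\subset A-i}\log\frac{W(B,A)}{W(B,A-i)},\qquad c(A,i)=\E_{B\subset A-i}\log\frac{W(B,A)}{W(B\cup\{i\},A)}.
\]
Splitting the average in $\Phi(A)$ according to whether $B$ contains $i$ gives
\begin{equation}\label{eq:potential}
\Phi(A)-\Phi(A-i)=g(A,i)-\tfrac12c(A,i).
\end{equation}
Clearly $0\le g(A,i)\le\log L$. Since $|H_S|\le\Pi(|S|)$, Lemma~\ref{lem:deletion} applies to the set $\{v\in H_A:v_B=b_B\}$. For $i\notin B$, the projection of this set on $A-i$ has $W(B,A-i)$ elements. Therefore
\begin{equation}\label{eq:growth}
\sum_{i\in A}g(A,i)=2\,\E_{B\subset A}\sum_{i\in A\setminus B}\log\frac{W(B,A)}{W(B,A-i)}\le4D.
\end{equation}

\paragraph{The random order.}
Present the points in the order of a uniformly random permutation $\tau$, with labels given by $b$. Let $A_t=\{\tau(1),\dots,\tau(t)\}$. With $A=A_t$ and $i=\tau(t)$, the loss in round $t$ is
\[
-\log\E_{B\subset A-i}\frac{W(B\cup\{i\},A)}{W(B,A)}\le c(A,i),
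\]
by Jensen's inequality. Summing \eqref{eq:potential} over $t$, we see that the total loss $\cL(b,\tau)$ satisfies
\[
\cL(b,\tau)\le2\sum_{t=1}^ng_t-2\Phi([n])\le2\sum_{t=1}^ng_t,\qquad g_t=g(A_t,\tau(t)).
\]
Given $\tau(t+1),\dots,\tau(n)$, the set $A_t$ and the numbers $g_{t+1},\dots,g_n$ are fixed, and $\tau(t)$ is uniform on $A_t$. We have $\e^{\gamma u}\le1+(\e^\gamma-1)u$ for $u\in[0,1]$. With \eqref{eq:growth}, this gives
\[
\E\Big[\exp\Big(\frac{\gamma g_t}{\log L}\Big)\,\Big|\,\tau(t+1),\dots,\tau(n)\Big]\le1+(\e^\gamma-1)\min\Big\{1,\frac{4D}{t\log L}\Big\}.
\]
Apply this bound successively for $t=1,\dots,n$, and then sum over the at most $\Pi(n)$ traces $b$. We obtain
\[
\E_\tau\max_{b\in H}\exp\Big(\frac{\gamma\,\cL(b,\tau)}{2\log L}\Big)\le\Pi(n)\exp\Big((\e^\gamma-1)\sum_{t=1}^n\min\Big\{1,\frac{4D}{t\log L}\Big\}\Big).
\]
An independent permutation does not change the law of an exchangeable sequence. Averaging over $z_{1:n}=Z_{1:n}$ completes the proof.
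\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:deletion}}\label{sec:remaining}

To \emph{shift} a set in direction $i$, consider each line parallel to the $i$-th axis. If the line contains $s$ points of the set, replace them by the points of that line whose $i$-th coordinates are $1,\dots,s$.

Shifting preserves cardinality, and it does not enlarge any projection. Indeed, the projection on $S$ is unchanged if $i\notin S$. Suppose that $i\in S$, and consider a line of $[L]^S$ in direction $i$. After the shift, it contains as many projected points as the fullest line lying above it. Before the shift it contained at least that many.

Every shift that changes the set decreases the sum of all coordinates of all its points. Repeated shifting therefore ends in a set $G\subset[L]^A$ that is closed under decreasing coordinates, with $|G|=|H|$ and $|G_S|\le|H_S|$ for all $S$.

Let $a$ be uniform on $G$, and let $s_i$ be the number of points of $G$ on the line through $a$ in direction $i$. Then $\E[1/s_i]=|G_{A-i}|/|G|$. Given that line, $a_i$ is uniform on $[s_i]$. By Jensen's inequality and $s!\ge s^{s/2}$,
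\[
\log\frac{|H|}{|H_{A-i}|}\le-\log\E\frac1{s_i}\le\E\log s_i\le2\,\E\log a_i.
\]
Finally, for any $a\in G$ the set $S=\{i:a_i\ge2\}$ satisfies
\[
2^{|S|}\le\prod_{i\in A}a_i\le|G_S|\le|H_S|,
\]
because $G$ contains the whole box below $a$. The hypothesis gives $\sum_i\log a_i\le D$. Summing over $i$ proves the lemma. \qed

\section{Sharpness for regression models and the square loss}\label{sec:models}

\subsection{Logistic and softmax regression}

The orders found above are attained by the standard models. Let $\cF^{\log}_d$ denote logistic regression with covariates and parameter ranging over $\R^d$.

\begin{theorem}[Minimax regret without norm constraints]\label{thm:softmax}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $n\ge d\ge1$, then $\cR_n(\cF^{\log}_d)\asymp d\log(\e n/d)$.
\item If $n\ge d\ge2$ and $2\le K\le\e n/d$, then $\cR_n(\cF^{\rm soft}_{d,K})\asymp d\log K\log(\e n/d)$.
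\end{enumerate}
\end{theorem}

\begin{proof}
An increasing link function preserves pseudo-dimension, so $\Pdim(\cF^{\log}_d)=d$. Both upper bounds thus follow from Proposition~\ref{prop:upper} with $\gamma=1$.

For the lower bound in (ii), use the construction of Section~\ref{sec:proof-lower} with $k=\lfloor d/2\rfloor$, $r=1$ and $s=K$. Give each block its own two coordinates of $\R^d$. A word $w$ over $[K]$ indexes a subinterval of $[0,1]$ of length $K^{-|w|}$, obtained by repeated division into $K$ equal parts. Let $c_w$ be its midpoint. Represent the covariate $(i,w)$ by the vectors
\[
x^y=(2c_{wy},\,-c_{wy}^2),\qquad y\in[K],
\]
placed in the coordinates of block $i$. Let $\theta$ equal $\alpha\,(c_\zeta,1)$ in these coordinates, where $\zeta$ is the string of block $i$ and $\alpha>0$. Then
\[
\langle x^y,\theta\rangle=\alpha\big(c_\zeta^2-(c_\zeta-c_{wy})^2\big).
\]
Every sampled word $w$ is a prefix of $\zeta$. The unique maximizer of this score is therefore $y=\zeta_{|w|+1}$, and the likelihood of the labels tends to one as $\alpha\to\infty$. The argument of Section~\ref{sec:proof-lower} and Lemma~\ref{lem:records} give
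\[
\cR_n(\cF^{\rm soft}_{d,K})\ge\frac{k\log K}4\,\E V_1\ge\frac{d\Lambda\log K}{24}.
\]

For $K=2$, the covariate $x^1-x^2$ turns this into an instance of logistic regression. This proves the lower bound in (i) for $d\ge2$. For $d=1$, let all covariates equal $1$. The regret is then at least the logarithm of the Bernoulli Shtarkov sum. This sum is at least $2$ because of the two constant sequences, and at least $\sqrt n$ by \cite[Theorem~4.1(ii)]{CPZ}.
\end{proof}

\begin{remark}[Other models]
Corollary~\ref{cor:binary} applies to every monotone link, including the probit link. It also applies to ReLU networks with $W$ weights, depth $H$ and a sigmoid output, whose pseudo-dimension is $O(WH\log W)$ \cite{BHLM}. Their regret is thus $O(WH\log W\log(\e n))$, with no bound on the weights or the inputs.
\end{remark}

\subsection{The square loss}

The same mixture removes the extra logarithms from online regression with adversarial responses.

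\begin{proposition}\label{prop:square}
Let $\cG$ be a class of maps $\cX\to[0,1]$ of pseudo-dimension at most $d$, where $d\ge1$. There is a prediction rule $\widehat y_t=\widehat y_t(x_{1:t},y_{1:t-1})$ such that for every $n\ge d$, every exchangeable $X_{1:n}$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\sup_{y_{1:n}\in[0,1]^n}\Big\{\sum_{t=1}^n(\widehat y_t-y_t)^2-\inf_{g\in\cG}\sum_{t=1}^n(g(X_t)-y_t)^2\Big\}\lesssim d\log\Big(\frac{\e n}d\Big)+\log\Big(\frac1\delta\Big).
\]
\end{proposition}

\begin{proof}
Run the construction of Section~\ref{sec:upper} for the class of all $f=(g,1-g)$. We apply exponential weights (see \cite{CBL}) to the forecasts $q_t(1)$. Put $U_0=1$ and
\[
U_t=\E_{\omega_{1:t}}\sum_{b_{1:t}}\prod_{i=1}^t\pi_i(b_i\mid z_{1:i},b_{1:i-1})\,\e^{-(q_i(1)-y_i)^2/2}.
\]
Let $\widehat y_t$ be the mean of $q_t(1)$ under the normalized weights that $U_{t-1}$ places on $(\omega_{1:t-1},b_{1:t-1})$. The function $u\mapsto\e^{-(u-y_t)^2/2}$ is concave on $[0,1]$, so $U_t/U_{t-1}\le\e^{-(\widehat y_t-y_t)^2/2}$.

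Fix $g\in\cG$. Applying \eqref{eq:domination} to both labels gives $|q_t(1)-g(x_t)|\le7\psi_t(f(x_t))$. The function $u\mapsto(u-y_t)^2/2$ is $1$-Lipschitz on $[0,1]$. Keeping only the term with $b_t=h_f(z_t)$ for all $t$, we get
\[
U_n\ge\E_\omega\big[\e^{-\cL-7\Psi}\big]\exp\Big(-\frac12\sum_{t=1}^n(g(x_t)-y_t)^2\Big).
\]
By \eqref{eq:Gamma}, the regret is at most $2\Gamma_1(x_{1:n})$ for all responses. The claim follows from \eqref{eq:Gamma-moment} and Markov's inequality.
\end{proof}

\end{document}
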